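\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\p}{\partial}
\newcommand{\rtwo}{\mathbf R^2}
\newcommand{\ku}{\mathbf u}
\newcommand{\tth}{\tilde\theta}
\newcommand{\bth}{\bar\theta}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Global relaxation for SQG with large forces]{The surface quasi-geostrophic equation with large forces: global relaxation and sharp rates}
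\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the surface quasi-geostrophic equation on the plane, with dissipation $\La^\al$ and a time independent force. Earlier results on relaxation to a steady state require the force to be small. We prove that the steady state of a radially decreasing force attracts solutions of any size and shape, \emph{however large the force is}. For $1<\al<2$ this holds for all localized perturbations, and we identify the self-similar profile of the difference. For nonnegative data it holds for every $0<\al<2$, including weak solutions of the supercritical equation.

For $1<\al<\frac32$ we obtain an open set of forces in $L^1\cap L^\infty$, of arbitrary size and without symmetry, for which the steady state is unique and attracts every solution. For integrable perturbations the convergence takes place at the sharp rate in each $L^p$, $p<\infty$. The main tool is a Lyapunov functional, the moment of inertia of the solution in excess of that of its decreasing rearrangement.
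\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the long time behavior of solutions of
\begin{equation}\label{sqg}
\left\{\begin{array}{l}
\theta_t+\ku_\theta\cdot\nabla\theta+\La^\al\theta=f,\quad x\in\rtwo,\ t>0,\\
\theta(0,x)=\theta_0(x).
\end{array}\right.
\end{equation}
Here $\La=\sqrt{-\Delta}$, $0<\al<2$, the velocity is $\ku_\theta=\nabla^\perp\La^{-1}\theta$, and $f=f(x)$. The unknown is the boundary temperature of a rapidly rotating stratified fluid \cite{CMT}. We work mostly in the subcritical range $1<\al<2$, but one of the results covers all $\al$.

\subsection{The dynamics of \eqref{sqg}: earlier results}
Weak solutions exist globally for every $\al$ \cite{Re}. They are regular for $\al>1$ \cite{CW} and for $\al=1$ \cite{CV,KNV}. When $f=0$ they decay, at rates studied in \cite{CW,SS,NS}.

A force makes the dynamics much richer. On the torus, the critical equation has a compact global attractor \cite{CTV,CD}, and linearly unstable steady states are nonlinearly unstable \cite{FPV}. Radial symmetry is no guarantee of stability. Castro, Faraco, Mengual and Solera \cite{CFMS} constructed smooth unstable vortices for the inviscid equation, and Mengual and Solera \cite{MS} derived non-uniqueness for the dissipative equation, with a singular time dependent force, from an instability of this type.

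On the plane, Dai \cite{Dai} constructed solutions of the steady equation
\begin{equation}\label{steady}
\La^\al\tth+\ku_{\tth}\cdot\nabla\tth=f
\end{equation}
for small forces whose Fourier transform vanishes near the origin, and proved that they attract all solutions of finite energy. Hadadifard and Stefanov \cite{HS} reduced the hypothesis to smallness in scale invariant spaces, such as $\La^{-\al}f\in L^{2/(\al-1)}$. They found the sharp relaxation rate
\begin{equation}\label{rate}
\|\theta(t)-\tth\|_{L^p}\sim t^{-\be_p},\qquad \be_p:=\frac2\al\Big(1-\frac1p\Big),\qquad 1<p\le2 .
\end{equation}
In both papers the smallness of $f$ is used to absorb the term $\ku_v\cdot\nabla\tth$, where $v=\theta-\tth$, into the dissipation. We know of no relaxation theorem for \eqref{sqg} on the plane in which this term cannot be absorbed.

\subsection{Motivation and main results}
Two problems are posed in \cite{HS}. The first is to construct steady states for large forces. The second is to show that they attract all solutions, and to find the sharp rate. Our subject is mainly the second problem, with no restriction on the size of $f$.

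We write $S(t)=e^{-t\La^\al}$, and $G_t$ for its kernel. The symmetric decreasing rearrangement of $g\ge0$ is $g^*$. We set
$$
p_0=\frac2{2-\al},\qquad \cY=\bigcup_{q<\infty}L^q\cap L^\infty,\qquad \|g\|_{L^2(m)}=\|\jx^mg\|_{L^2}.
$$
The first problem can be settled without any cancellation condition.

\begin{theorem}[Steady states for arbitrary forces]\label{T1}
Let $1<\al<2$ and $f\in L^1\cap L^\infty$. Then \eqref{steady} has a solution $\tth\in C^1(\rtwo)$ with
$$
\|\tth\|_{L^q}\le\big\|\La^{-\al}|f|^*\big\|_{L^q}<\infty,\qquad p_0<q\le\infty .
$$
If $\al<\frac32$ and $\La^{-\al}f\in L^p$ for some $p>\frac2{3-\al}$, then every solution of \eqref{steady} in $\cY$ belongs to $L^p$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item Weak steady states can also be produced by Leray's energy method. We include Theorem \ref{T1} for its bounds, and because its proof is needed later.
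\item For $\al<\frac32$, the range of $p$ is the one obtained for small forces in \cite{HS}. In particular, $\tth$ has finite energy when $\int f=0$ and $|x|f\in L^1$.
\end{itemize}

Let $\cF$ be the set of nonzero, nonnegative, radial, nonincreasing Schwartz functions. It is a cone, so it contains forces of any size. For $f\in\cF$ the radial function $\La^{-\al}f$ solves \eqref{steady}. Our main result is that this vortex is globally attractive.

\begin{theorem}[Global relaxation]\label{T2}
Let $f\in\cF$ and $\tth=\La^{-\al}f$.
\begin{enumerate}
\item Let $1<\al<2$ and $v_0=\theta_0-\tth\in L^\infty\cap L^2(m)$, with $m=2-\frac\al2$. Put $\al_0=\int v_0$. Then
\begin{equation}\label{L1}
\lim_{t\to\infty}\|\theta(t)-\tth-\al_0G_t\|_{L^1}=0,
\end{equation}
and $\|\theta(t)-\tth\|_{L^p}\to0$ for $1<p\le\infty$.
\item Let $0<\al<2$, and let $\theta_0\ge0$ be bounded, with $\int|x|^2\theta_0<\infty$. Then every weak solution obtained by mollifying the velocity (see Section \ref{s:sol}) satisfies
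$$
\lim_{t\to\infty}\|\theta(t)-\tth-S(t)(\theta_0-\tth)\|_{L^p}=0,\qquad 1\le p<\infty .
$$
In particular, $\theta(t)\to\tth$ in $L^p$ for $p_0<p<\infty$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item Neither the force nor the data is small, and the data has no symmetry. In part (1) it may change sign. The exponent $m$ lies in the range $1<m<3-\al$ used in \cite{HS}.
\item By H\"older's inequality on $\{|x|\le t^{1/\al}\}$, \eqref{L1} gives $\|\theta(t)-\tth\|_{L^p}\ge c|\al_0|t^{-\be_p}$ for large $t$ and all $p$.
\item The vortex decays like $|x|^{\al-2}$, so transport and dissipation are in the ratio $|x|^{2\al-3}$ at large distances. For $\al\ge\frac32$ the norm $\|\La^{-\al}f\|_{L^{2/(\al-1)}}$ is infinite, and the results of \cite{Dai,HS} do not apply to any $f\in\cF$, however small.
\item Part (2) needs no information about the regularity of the solution.
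\end{itemize}

When the dissipation dominates at infinity, we can drop the symmetry of the force, admit all data, and prove the matching upper bound.

\begin{theorem}[One point attractor and sharp rates]\label{T3}
Let $1<\al<\frac32$. There is an open set $\mathcal U\subset L^1\cap L^\infty$, containing $\cF$, such that the following holds for each $f\in\mathcal U$.
\begin{enumerate}
\item Equation \eqref{steady} has exactly one solution $\tth\in\cY$. For every $\theta_0\in\cY$, the solution of \eqref{sqg} converges uniformly to $\tth$.
\item If $v_0=\theta_0-\tth\in L^1\cap L^\infty$ and $\al_0=\int v_0$, then
\begin{equation}\label{sharp}
\lim_{t\to\infty}t^{\be_p}\|\theta(t)-\tth-\al_0G_t\|_{L^p}=0,\qquad 1\le p<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item Since $\|G_t\|_{L^p}=c_pt^{-\be_p}$, the rate \eqref{rate} holds whenever $\al_0\ne0$, for all $p<\infty$ and with its exact constant.
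\item We make no claim about large forces far from $\cF$. In view of \cite{CFMS}, some structural hypothesis is to be expected. For $\frac32\le\al<2$ we prove \eqref{sharp} only for $p=1$, under the hypotheses of Theorem \ref{T2}(1). The case $p>1$ remains open in that range.
\end{itemize}

Global attractivity at arbitrary Reynolds number is known for few flows. The classical examples, for the Navier--Stokes equations in two dimensions, are Marchioro's theorem for forces in the lowest Fourier modes of the torus \cite{Ma} and the theorem of Gallay and Wayne on the unforced Oseen vortex \cite{GW}. Theorem \ref{T2} is a counterpart of the latter for a steadily forced vortex.

The proof uses the functional which is formally given by
$$
\cI(\theta)=\int_{\rtwo}|x|^2(\theta-\theta^*)\,dx\ \ge0 .
$$
Transport conserves $\int|x|^2\theta$ and does not change $\theta^*$. The dissipation and a force in $\cF$ can only decrease $\cI$, by the Riesz and Hardy--Littlewood inequalities. The ingredients have a history. Marchioro and Pulvirenti \cite{MP} used the moment of inertia to prove the stability of monotone inviscid vortices. Comparison of concentrations for parabolic equations is developed in \cite{ALT} and, for fractional diffusion, in \cite{VV}. Gallagher, Gallay and Lions \cite{GGL} combined the two to prove uniqueness for the vorticity equation with a Dirac mass as initial datum. The weight used in Section \ref{s:spec} comes from Arnold's quadratic form, which Gallay and \v Sver\'ak \cite{GS} applied to viscous vortices.

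Our observation is that this mechanism survives a force of any size. Carrying it out requires some care, because the steady state has infinite mass, the moment of inertia of the solution is infinite, and the solution may change sign. The last difficulty is resolved by the nonlocality of $\La^\al$, which makes the solution positive in finite time.

The paper is organized as follows. Section \ref{s:pre} collects facts about rearrangements and a comparison principle. In Section \ref{s:steady} we construct the steady states and the global attractor. Section \ref{s:lyap} studies the functional $\cI$, and Section \ref{s:relax} proves Theorem \ref{T2}. In Section \ref{s:spec} we show that the linearization at the vortex has no spectrum that obstructs decay. Theorem \ref{T3} is proved in Section \ref{s:rates}.

\section{Preliminaries}\label{s:pre}
We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$. The disc of radius $r$ about the origin is $B_r$, and a radial function is identified with its profile. Constants may depend on $\al$, $f$, the data and the Lebesgue exponents.

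\subsection{The kernel $G_t$ and the vortex}
We have $G_t(x)=t^{-2/\al}G(t^{-1/\al}x)$, where $G$ is positive, radial and strictly decreasing, and $|\nabla^jG|\le C_j\jx^{-2-\al-j}$. Also $G_t(x)/t\to c|x|^{-2-\al}$ as $t\to0$. Consequently,
\begin{equation}\label{heat}
\|\nabla^jS(t)g\|_q\le Ct^{-\frac j\al-\be_q+\be_p}\|g\|_p,\qquad 1\le p\le q\le\infty .
\end{equation}
The operator $\La^{-\al}=\int_0^\infty S(t)\,dt$ has kernel $c|x|^{\al-2}$. It maps $L^1\cap L^\infty$ to $L^q$ when $\be_q>1$, that is, when $q>p_0$. If $g\ne0$ is radial, nonincreasing and vanishes at infinity, then $\p_rS(t)g<0$ for $r,t>0$.

For $f\in\cF$ and $\al>1$, the function $\Th=\La^{-\al}f$ is smooth, and
\begin{equation}\label{vortex}
\Th\sim\langle r\rangle^{\al-2},\qquad -\Th'\sim r\langle r\rangle^{\al-4},\qquad \ku_\Th=\Omega(r)x^\perp,\quad|\Omega|\le C\langle r\rangle^{\al-3}.
\end{equation}
At infinity these bounds follow from the form of the kernels and $\int f>0$. On compact sets they follow from $\Th'<0$ for $r>0$ and $\Delta\Th(0)=-\La^{2-\al}f(0)<0$.

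\subsection{Rearrangements}
Let $g,h\ge0$ belong to some $L^p$, $p<\infty$. Recall that
\begin{equation}\label{bath}
\int_{B_r}g^*=\sup_{|A|=|B_r|}\int_Ag=\inf_{\la>0}\Big(\la|B_r|+\int(g-\la)_+\Big).
\end{equation}
We write $g\prec h$ if $\int_{B_r}g^*\le\int_{B_r}h^*$ for all $r$. This is equivalent to $\int(g-\la)_+\le\int(h-\la)_+$ for all $\la>0$, and it implies $\|g\|_q\le\|h\|_q$ for $1\le q\le\infty$. By \eqref{bath}, relations $g_i\prec h_i$ with $h_i=h_i^*$ can be added.

We use three results from \cite[Chapter 3]{LL}. First, $\|g^*-h^*\|_q\le\|g-h\|_q$. Second, $\int gh\le\int g^*h^*$. Third, if $k$ is radial and strictly decreasing, then $\int h\,(k*g)\le\int h^*(k*g^*)$, and a finite nonzero equality forces $g$ and $h$ to be a common translate of $g^*$ and $h^*$.

For $p\ge2$ put $\cD(g)=\int g^{p-1}\La^\al g$. It has the two representations
\begin{align*}
\cD(g)&=c\iint\frac{(g(x)-g(y))(g(x)^{p-1}-g(y)^{p-1})}{|x-y|^{2+\al}}\,dx\,dy\\
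&=c'\int_0^\infty\Big(\|g\|_p^p-\int g^{p-1}e^{\tau\Delta}g\Big)\frac{d\tau}{\tau^{1+\al/2}} .
\end{align*}
The second one shows that
\begin{equation}\label{PS}
\cD(g)\ge\cD(g^*),\quad\text{with finite equality only if $g$ is a translate of $g^*$.}
\end{equation}

\subsection{A comparison principle}
Let $\ku$ be divergence free, with $\|\ku(t)\|_{W^{1,\infty}}$ locally integrable in time. Let $P(t,s)$ be the solution operator of $\p_t+\ku\cdot\nabla+\La^\al$. It preserves positivity and mass.

\begin{lemma}\label{comp}
Let $g\ge0$ belong to some $L^p$, $p<\infty$.
\begin{enumerate}
\item If $g\prec h=h^*$, then $P(t,s)g\prec S(t-s)h$. In particular, $P(t,s)$ obeys \eqref{heat} with $j=0$, with constants independent of $\ku$.
\item Suppose that $|\ku|\le V$ and that $g$ is bounded. Let $\underline g(x)$ and $\overline g(x)$ be the infimum and the supremum of $g$ over the disc of radius $V(t-s)$ about $x$. Then $S(t-s)\underline g\le P(t,s)g\le S(t-s)\overline g$.
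\end{enumerate}
\end{lemma}

\begin{proof}
By Trotter's formula, $P(t,s)$ is a strong limit of products in which $S(\tau)$ alternates with transport by $\ku$ over a time step $\tau$. Transport does not change the rearrangement. If $|A|=|B_r|$ and $g\prec h=h^*$, then
$$
\int_AS(\tau)g\le\int g^*\,S(\tau)1_{B_r}\le\int h\,S(\tau)1_{B_r}=\int_{B_r}S(\tau)h,
$$
because $S(\tau)1_{B_r}$ is a superposition of indicators of centered discs. This proves (1). For (2), each transport step moves points by at most $V\tau$, and the supremum over a disc of $S(\tau)g$ is at most $S(\tau)$ applied to the supremum of $g$. The infimum is treated in the same way.
\end{proof}

\subsection{Solutions of \eqref{sqg}}\label{s:sol}
Let $1<\al<2$, $f\in L^1\cap L^\infty$ and $\theta_0\in\cY$. The standard contraction argument in $L^q$, $q>\frac2{\al-1}$, based on \eqref{heat}, gives a unique local mild solution, which depends continuously on $\theta_0$ and $f$. With $P$ associated with $\ku_\theta$,
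\begin{equation}\label{duh}
\theta(t)=P(t,s)\theta(s)+\int_s^tP(t,\tau)f\,d\tau .
\end{equation}
Lemma \ref{comp} then yields
\begin{equation}\label{maj}
|\theta(t)|\prec S(t-s)|\theta(s)|^*+\int_0^{t-s}S(\tau)|f|^*\,d\tau .
\end{equation}
So the solution is global, and $\|\theta(t)\|_q\le\|\theta_0\|_q+C$ for $q>p_0$. Since $\al>1$, the usual parabolic bootstrap bounds $\theta$ and $\ku_\theta$ in $C^{1,\de}$, for some $\de>0$, uniformly for $t\ge1$. It bounds them in every $C^k$ if $f$ is a Schwartz function. Near $t=0$ we have $\|\ku_\theta\|_\infty\le C_\eps t^{-\eps}$ and $\|\nabla\ku_\theta\|_\infty\le C_\eps t^{-\frac1\al-\eps}$.

For any $0<\al<2$, the \emph{regularized equation} is \eqref{sqg} with $\ku_\theta$ replaced by its convolution with a radial mollifier at scale $\eps$. It is globally well posed and satisfies \eqref{duh} and \eqref{maj}. For $\theta_0\in L^1\cap L^\infty$, a sequence of its solutions with $\eps\to0$ converges, weakly in $L^2$ for every $t$, to a weak solution of \eqref{sqg}, as in \cite{Re}. Theorem \ref{T2}(2) refers to any such limit.

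\subsection{The Paley--Wiener theorem}
We will use the following operator valued version \cite{Gr,Pr}. Let $Z$ be a Banach space, let $K\in L^1(\mathbf R_+;B(Z))$, and put $\hat K(\la)=\int_0^\infty e^{-\la\tau}K(\tau)\,d\tau$. If $I-\hat K(\la)$ is invertible whenever $\Re\la\ge0$, then there is a \emph{resolvent} $\mathcal R\in L^1(\mathbf R_+;B(Z))$ with $\mathcal R=K+K*\mathcal R=K+\mathcal R*K$. Thus a bounded solution of $z=h+K*z$, on a half-line or on the whole line, is given by $z=h+\mathcal R*h$.

\section{Construction of the steady state and of the attractor}\label{s:steady}
In this section $1<\al<2$ and $f\in L^1\cap L^\infty$.

\subsection{Existence}
Fix $q\in(p_0,\infty)$ and let $\mathcal C=\{g:|g|\prec\La^{-\al}|f|^*\}$. By \eqref{bath}, this set is convex and weakly compact in $L^q$, and it is bounded in $L^\infty$. By \eqref{maj}, it is invariant under the flow of \eqref{sqg}.

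The flow is weakly continuous on $\mathcal C$. Indeed, if the data converge weakly, then along a subsequence the solutions converge locally uniformly for $t>0$ and the velocities converge weakly. The limit is a mild solution with the limiting datum, and that solution is unique.

By the Schauder--Tychonoff theorem, the time $2^{-n}$ map has a nonempty compact set of fixed points in $\mathcal C$. These sets decrease with $n$. A point of their intersection is fixed at all dyadic times, so it is a steady state. This proves the first part of Theorem \ref{T1}.

\subsection{The attractor}
An \emph{entire solution} is one that is defined for all $t\in\mathbf R$ and is bounded in $L^q\cap L^\infty$ for some $q<\infty$. Let $\cA_f$ be the set of all values of entire solutions. It contains every steady state in $\cY$.

\begin{lemma}\label{attr}
Let $p_0<q<\infty$.
\begin{enumerate}
\item Each entire solution satisfies $\theta(t)=\int_{-\infty}^tP(t,\tau)f\,d\tau$. The set $\cA_f$ is contained in $\mathcal C$ and is compact in $L^q$.
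\item If $\theta_0\in L^q\cap L^\infty$, then $\operatorname{dist}_{L^q}(\theta(t),\cA_f)\to0$.
\item Every $L^q$ neighborhood of $\cA_f$ contains $\cA_{f'}$ for all $f'$ close to $f$ in $L^1\cap L^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an entire solution, the first term of \eqref{duh} tends to zero uniformly as $s\to-\infty$, by Lemma \ref{comp}(1). This gives the formula and the inclusion.

In the situation of (2), $P(t,0)\theta_0\to0$ in $L^q$, since $L^1\cap L^q$ is dense in $L^q$. The part $\tau<t-N$ of the integral in \eqref{duh} has $L^q$ norm at most $CN^{1-\be_q}$. For fixed $N$, the remaining part is bounded, and its integral over $|x|>R$ tends to zero as $R\to\infty$, uniformly in $t\geq N+1$. To see this, approximate $f$ in $L^1$ by compactly supported functions and apply Lemma \ref{comp}(2), the velocity being bounded. Together with the $C^{1,\de}$ bounds, this shows that $\theta(t_n)$ is precompact in $L^q$ whenever $t_n\to\infty$.

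The same argument applies to values of entire solutions whose forces converge to $f$. In each case, a subsequence of the time translates converges to an entire solution with force $f$. The remaining assertions follow.
\end{proof}

\subsection{Integrability when $\al<\frac32$}\label{s:K}
In this range we can fix exponents
$$
2<p_0<\ell<\frac2{\al-1}<\ell_1<\infty,\qquad\text{so that}\qquad \mu:=\frac1\al+\frac2{\al\ell}>1 .
$$
Let $X=L^\ell\cap L^{\ell_1}$, and let $\ell'$ be the exponent conjugate to $\ell$. For $a\in X$ define
$$
K_a(\tau)z=-\nabla\cdot S(\tau)\big(\ku_a\,z+\ku_z\,a\big).
$$
If $\theta_1,\theta_2$ are two solutions with the same force, then $z=\theta_1-\theta_2$ and $a=\frac12(\theta_1+\theta_2)$ satisfy
\begin{equation}\label{volt}
z(t)=S(t-t_0)z(t_0)+\int_{t_0}^tK_{a(s)}(t-s)z(s)\,ds .
\end{equation}
Let $\ell'\le q<\infty$, $\ell\le\ell_2\le\ell_1$ and $\frac1{\tilde q}\le\frac1q+\frac1{\ell_2}$. By H\"older's inequality, \eqref{heat} and the boundedness of the Riesz transforms,
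\begin{equation}\label{K}
\|K_a(\tau)\|_{L^q\to L^{\tilde q}}\le C\|a\|_X\,\tau^{-\frac1\al-\frac2\al\left(\frac1{\ell_2}+\frac1q-\frac1{\tilde q}\right)} .
\end{equation}
Take $\ell_2=\ell$ for $\tau\ge1$, and $\frac1{\ell_2}=\max(\frac1{\ell_1},\frac1{\tilde q}-\frac1q)$ for $\tau\le1$. The resulting bound is integrable on $(0,\infty)$ provided that
\begin{equation}\label{step}
\frac1{\ell_1}-\frac{\al-1}2<\frac1{\tilde q}-\frac1q<\frac1\ell-\frac{\al-1}2 .
\end{equation}
In particular, $\|K_a(\tau)\|_{L^q\to L^q}\le k(\tau)\|a\|_X$, where $k\in L^1(\mathbf R_+)$ and $k(\tau)\le C\tau^{-\mu}$ for $\tau\geq 1$.

\begin{lemma}\label{boot}
Let $\ell'\le q<\infty$, $\frac2{3-\al}<p<\infty$ and $\Re\la\ge0$. Suppose that, for $t\in\mathbf R$, the functions $a$, $z$, $h$ are bounded in $X$, $L^q$, $L^p\cap L^q$ respectively, and that
$$
z(t)=h(t)+\int_0^\infty e^{-\la\tau}K_{a(t-\tau)}(\tau)z(t-\tau)\,d\tau .
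$$
Then $z$ is bounded in $L^p$.
\end{lemma}

\begin{proof}
Finitely many steps of the form \eqref{step} lead from $q$ to any exponent in $[\ell',\infty)$. One more step from $\ell'$ reaches any $p<\ell'$ with $\frac1p<\frac1{\ell'}+\frac1\ell-\frac{\al-1}2=\frac{3-\al}2$.
\end{proof}

A steady state in $\cY$ lies in $X$ by Lemma \ref{attr}, and it satisfies $\tth=\La^{-\al}f+\int_0^\infty K_{\tth/2}(\tau)\tth\,d\tau$. Lemma \ref{boot} now completes the proof of Theorem \ref{T1}.

\section{The Lyapunov functional}\label{s:lyap}
In this section $0<\al<2$ and $f\in\cF$. The word \emph{solution} means a nonnegative solution in $\cY$ of the regularized equation or, if $\al>1$, of \eqref{sqg}. The velocity is then $\ku=\mathcal K*\theta$, where $\mathcal K(x)$ is odd, parallel to $x^\perp$, and bounded by $C|x|^{-2}$ uniformly in the regularization.

For a solution $\theta$ and $s\le t$, define
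$$
\bth_s(t)=S(t-s)\theta(s)^*+\int_0^{t-s}S(\tau)f\,d\tau .
$$
This is the radial solution of the linear equation
\begin{equation}\label{lin}
\vartheta_t+\La^\al\vartheta=f
\end{equation}
that starts from $\theta(s)^*$ at time $s$. It is radially decreasing, and \eqref{maj} says that $\theta(t)\prec\bth_s(t)$.

\subsection{Monotonicity}
The moment of inertia of a solution is infinite, so we use the truncated weights
$$
\eta(x)=\frac1{1+|x|^2},\qquad \eta_R(x)=R^2\eta(x/R).
$$
For $w\in L^q$, $q<\infty$, an integration by parts gives
\begin{equation}\label{parts}
\int\eta_Rw=\int_0^\infty\frac{2r}{(1+r^2/R^2)^2}\,M_w(r)\,dr,\qquad M_w(r):=\int_{B_r}w .
\end{equation}
When $M_w\ge0$, this increases to $\int_0^\infty2rM_w\,dr$ as $R\to\infty$. Set
$$
\cI_R(g)=\int\eta_R\,(g^*-g),\qquad \cG_R(s,t)=\int\eta_R\,\big(\bth_s(t)-\theta(t)^*\big).
$$
Both quantities are nonnegative and increase with $R$. We denote their limits by $\cI(g)$ and $\cG(s,t)$. If $g$ has a finite second moment, then $\cI(g)=\int|x|^2(g-g^*)$.

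Let $\phi$ be smooth and radial, with $\nabla\phi\in L^1\cap L^\infty$ and $\nabla^2\phi\in L^\infty$. The contribution of transport to $\frac d{dt}\int\phi\,\theta$ is
$$
Q[\phi](\theta)=\int\theta\,\ku\cdot\nabla\phi .
$$

\begin{lemma}\label{Q}
Suppose that $\theta=\Psi+z$, where $\Psi\in\cY$ is radial and $z\in L^{4/3}\cap L^\infty$. Then
$$
|Q[\phi](\theta)|\le C\|\nabla^2\phi\|_\infty\|z\|_{4/3}^2,\qquad \lim_{R\to\infty}Q[R^2\phi(\cdot/R)](\theta)=0 .
$$
The limit is uniform for $z$ in a precompact subset of $L^{4/3}$.
\end{lemma}

\begin{proof}
The velocity generated by $\Psi$ is orthogonal to $\nabla\phi$. The field $\Psi\nabla\phi$ is a gradient, so it is orthogonal in $L^2$ to the velocity generated by $z$. After symmetrization, what remains is
$$
Q[\phi](\theta)=\frac12\iint z(x)z(y)\,\mathcal K(x-y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big)\,dx\,dy .
$$
The kernel is bounded by $C\|\nabla^2\phi\|_\infty|x-y|^{-1}$, and the Hardy--Littlewood--Sobolev inequality gives the estimate. The gradient of $R^2\phi(x/R)$ converges pointwise to a constant multiple of $x$, and $\mathcal K(x-y)\cdot(x-y)=0$. The limit follows by dominated convergence. It is uniform on precompact sets because the quadratic forms are uniformly bounded.
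\end{proof}

\begin{proposition}\label{mono}
For every solution, every $s\le t$ and every $R>0$,
\begin{equation}\label{monoR}
\cI_R(\theta(t))+\cG_R(s,t)\le e^{CR^{-\al}(t-s)}\Big(\cI_R(\theta(s))+\int_s^t\big|Q[\eta_R](\theta(\tau))\big|\,d\tau\Big).
\end{equation}
If $\theta-\Psi$ is bounded in $L^{4/3}$ on $[s,t]$ for some radial $\Psi\in\cY$, then
\begin{equation}\label{monoI}
\cI(\theta(t))+\cG(s,t)\le\cI(\theta(s)).
\end{equation}
\end{proposition}

\begin{proof}
Let $w=\bth_s-\theta$, so that $M_w\ge0$. The left side of \eqref{monoR} is $y(t)=\int\eta_Rw(t)$, and $y(s)=\cI_R(\theta(s))$. The force cancels in the equation for $w$, and therefore
$$
y'=-\int w\,\La^\al\eta_R-Q[\eta_R](\theta).
$$
The function $\La^\al\eta$ is smooth and radial. Since $\nabla\eta$ is odd and is a symbol of order $-3$, we have $\La^\al\nabla\eta=O(|x|^{-3-\al}\log|x|)$ at infinity. Hence $|\p_r\La^\al\eta|\le C|\p_r\eta|$ everywhere, and by scaling $|\p_r\La^\al\eta_R|\le CR^{-\al}|\p_r\eta_R|$. Integrating by parts as in \eqref{parts} and using $M_w\ge0$, we find $|\int w\,\La^\al\eta_R|\le CR^{-\al}y$.

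Gronwall's inequality gives \eqref{monoR}. For \eqref{monoI}, let $R\to\infty$ and use Lemma \ref{Q}.
\end{proof}

\subsection{What the functional controls}

\begin{lemma}\label{stab}
Let $g,h\in\cY$ satisfy $0\le g\prec h=h^*$ and $\int_0^\infty2rM_{h-g}\,dr\le I$. Let $\rho_\la$ be the radius of the disc $\{h>\la\}$. Then, for every $\la_0>0$ and $R>\rho_{\la_0}$,
\begin{equation}\label{tight}
\int_{|x|>R}|g-h|\le(4\pi\la_0I)^{1/2}+\frac I{R^2-\rho_{\la_0}^2}.
\end{equation}
\end{lemma}

\begin{proof}
With $\la=h(r)$ we have $\int(g-\la)_+\le\int(h-\la)_+=\int_{B_r}(h-\la)$. This can be rewritten as
$$
\int_{|x|>r}(g-h(r))_++\int_{|x|<r}(h(r)-g)_+\le M_{h-g}(r).
$$
Let $A_\la$ be the symmetric difference of $\{g>\la\}$ and $\{h>\la\}$. Integrate against $2r\,dr$ and use the layer cake formula, to obtain
\begin{equation}\label{layer}
\int_0^\infty\!\!\int_{A_\la}\big||x|^2-\rho_\la^2\big|\,dx\,d\la\le I .
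\end{equation}
The inner integral is at least $|A_\la|^2/4\pi$, as one sees by using $|x|^2$ as a variable. Now
$$
\int_{|x|>R}|g-h|=\int_0^\infty|A_\la\setminus B_R|\,d\la .
$$
By the Cauchy--Schwarz inequality, the levels $\la<\la_0$ contribute at most $(4\pi\la_0I)^{1/2}$. For $\la\ge\la_0$ and $|x|>R$, the integrand in \eqref{layer} is at least $R^2-\rho_{\la_0}^2$.
\end{proof}

\subsection{Rigidity}
The next lemma says that the functional stops decreasing only on radial solutions.

\begin{lemma}\label{rigid}
Let $p_0<p_1<p<\infty$ and $p\ge2$. Let $\theta^n$ be solutions on $[0,T]$, possibly with different regularizations, which are bounded in $L^{p_1}\cap L^\infty$ and satisfy
$$
\lim_{R\to\infty}\sup_{n,t}\int_{|x|>R}(\theta^n)^p=0,\qquad \lim_{n\to\infty}\int_0^T\cG_1^n(0,t)\,dt=0 .
$$
Then there is a radial solution $\vartheta$ of \eqref{lin} such that, along a subsequence, $\theta^n(t)\to\vartheta(t)$ in $L^p$ for every $t\in[0,T]$.
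\end{lemma}

\begin{proof}
The functions $\theta^n(0)^*$ are monotone and bounded by $C\jx^{-2/p_1}$, so a subsequence converges in $L^p$. Hence $\bth^n_0\to\vartheta$ in $C([0,T];L^p)$, where $\vartheta$ solves \eqref{lin} and is strictly decreasing in $r$ for $t>0$. Both $\theta^n$ and $\vartheta$ satisfy the energy identity
\begin{equation}\label{energy}
\frac1p\|\theta(t)\|_p^p+\int_0^t\Big(\cD(\theta)-\int f\theta^{p-1}\Big)d\tau=\frac1p\|\theta(0)\|_p^p .
\end{equation}
It bounds $\int_0^T\!\iint|\theta^n(x)-\theta^n(y)|^p|x-y|^{-2-\al}$, while the equation bounds $\p_t\theta^n$ in $L^\infty_tH^{-2}_{loc}$. By the Aubin--Lions lemma and the assumption on the tails, a subsequence converges to some $\theta$, strongly in $L^p([0,T]\times\rtwo)$ and weakly in $L^p$ for every $t$. The limit is weakly continuous in time. We may also assume strong convergence in $L^p$ for almost every $t$.

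For such $t$ we have $\theta(t)\prec\vartheta(t)$. The assumption on $\cG^n_1$ gives $\int\eta(\vartheta-\theta^*)=0$ for almost every $t$, so $\theta(t)^*=\vartheta(t)$ by \eqref{parts}. Pass to the limit in \eqref{energy}, using Fatou's lemma, and subtract the identity for $\vartheta$. For almost every $t$ we obtain
$$
\int_0^t\big(\cD(\theta)-\cD(\theta^*)\big)d\tau+\int_0^t\!\!\int f\big((\theta^*)^{p-1}-\theta^{p-1}\big)dx\,d\tau\le0 .
$$
Both integrands are nonnegative, by \eqref{PS} and because $f=f^*$, so both vanish. The first shows that $\theta(\tau)=\vartheta(\tau,\cdot-x_\tau)$. The second shows that $x_\tau=0$, since $f*\vartheta^{p-1}$ has a strict maximum at the origin.

By weak continuity, $\theta(t)=\vartheta(t)$ for all $t$. Finally, $\|\theta^n(t)\|_p\le\|\bth_0^n(t)\|_p\to\|\vartheta(t)\|_p$, so the weak convergence is strong.
\end{proof}

\section{Global relaxation}\label{s:relax}
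We keep the assumptions of Section \ref{s:lyap} and write $\tth=\La^{-\al}f$.

\subsection{Nonnegative solutions}

\begin{proposition}\label{conv}
Let $\theta_0\ge0$ belong to $L^q$ for all $p_0<q\le\infty$, and let $\cI(\theta_0)<\infty$. Let $\theta^j$ be solutions with datum $\theta_0$, such that $\theta^j-\Psi\in L^\infty_{loc}([0,\infty);L^{4/3})$ for a radial $\Psi\in\cY$. Suppose that $\theta^j(t)\rightharpoonup\theta(t)$ for every $t$, and let $\bth$ solve \eqref{lin} with datum $\theta_0^*$. Then $\|\theta(t)-\bth(t)\|_1\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Fix $p_1$ and $p$ as in Lemma \ref{rigid}. We have $\bth(t)\le C\jx^{-2/p_1}$, and $\bth(t)\to\tth$ in $L^p$. By \eqref{monoI} with $s=0$, Lemma \ref{stab} applies to $g=\theta^j(t)$ and $h=\bth(t)$, with $I=\cI(\theta_0)$. Taking first $\la_0$ small and then $R$ large, we get
\begin{equation}\label{tails}
\lim_{R\to\infty}\sup_{j,t}\int_{|x|>R}|\theta^j(t)-\bth(t)|=0 .
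\end{equation}
This passes to the weak limit $\theta$. It also gives the assumption on the tails in Lemma \ref{rigid}.

The functions $t\mapsto\cI(\theta^j(t))$ are nonincreasing and uniformly bounded. By Helly's theorem we may assume that they converge pointwise to a nonincreasing function $J\geq 0$.

Let $t_n\to\infty$ be such that $\theta(t_n)$ converges weakly in $L^p$, to $\theta_\infty$ say, and fix $T>0$. Since $J(t_n-T)-J(t_n)\to0$, we can choose $j_n$ so that
$$
\theta^{j_n}(t_n)\rightharpoonup\theta_\infty,\qquad \cI(\theta^{j_n}(t_n-T))-\cI(\theta^{j_n}(t_n))\to0 .
$$
By \eqref{monoI}, the solutions $\theta^{j_n}(t_n-T+\cdot)$ satisfy the hypotheses of Lemma \ref{rigid}. Hence $\theta_\infty=\vartheta(T)$, where $\vartheta$ solves \eqref{lin} and $\|\vartheta(0)\|_{p_1}\le C$. Therefore
$$
\|\theta_\infty-\tth\|_p=\|S(T)(\vartheta(0)-\tth)\|_p\le CT^{\be_{p_1}-\be_p}.
$$
As $T$ is arbitrary, $\theta_\infty=\tth$.

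Thus $\theta(t)\rightharpoonup\tth$. The convergence is strong in $L^p$, because $\|\theta(t)\|_p\le\|\bth(t)\|_p\to\|\tth\|_p$. Combining this with \eqref{tails} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
The regularized solutions are bounded in $L^1\cap L^\infty$ on finite time intervals, so Proposition \ref{conv} applies with $\Psi=0$. We have
$$
\bth(t)=\tth+S(t)(\theta_0-\tth)+S(t)(\theta_0^*-\theta_0).
$$
The last term tends to zero in $L^1$, since $\theta_0^*-\theta_0$ is integrable with mean zero. This proves the case $p=1$. The other cases follow from the uniform $L^\infty$ bound.
\end{proof}

\subsection{Solutions that change sign}
Let $\al$, $m$ and $v_0$ be as in Theorem \ref{T2}(1), and put $v=\theta-\tth$.

\begin{lemma}\label{pos}
The function $v$ is bounded in $L^2(m)\subset L^1$ on finite time intervals, and $\int v(t)=\al_0$. Moreover, there is a time $t_0$ at which $\theta(t_0)>0$ and $\cI(\theta(t_0))<\infty$.
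\end{lemma}

\begin{proof}
\emph{Step 1: localization.} We have
$$
v_t+\La^\al v=-\nabla\cdot(\ku_\theta\,v)-\ku_v\cdot\nabla\tth .
$$
Since $\jx^m\le C\langle y\rangle^m+C|x-y|^m$, for any kernel $H$
$$
\|H*g\|_{L^2(m)}\le C\|H\|_1\|g\|_{L^2(m)}+C\big\||x|^mH\big\|_2\|g\|_1 .
$$
So, on bounded time intervals, $S(t)$ and $t^{1/\al}\nabla S(t)$ are bounded on $L^2(m)$. By \eqref{vortex}, $\jx^m\nabla\tth$ is bounded, whence $\|\ku_v\cdot\nabla\tth\|_{L^2(m)}\le C\|v\|_2$. Regarding $\ku_\theta$ as given, we solve the linear equation for $v$ in $L^2(m)$ by iteration, and uniqueness identifies the solution with $v$. The mass is conserved because $\ku_v$ and $\nabla\tth$ are orthogonal in $L^2$.

Since $m>1$, interpolation on unit discs between the $L^2(m)$ bound and the $C^k$ bounds gives
\begin{equation}\label{ptw}
|v(t,x)|\le C(t)\jx^{-1},\qquad t\ge1 .
\end{equation}

\emph{Step 2: positivity.} By \eqref{vortex} and \eqref{ptw}, $\theta(1)\ge c\jx^{\al-2}-C1_{B_R}$ for some $R$. As $f\ge0$, we have $\theta(1+t)\ge c\,\theta_+-C\theta_-$, where
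$$
\theta_+=P(1+t,1)\jx^{\al-2},\qquad \theta_-=P(1+t,1)1_{B_R}.
$$
The velocity is bounded by some $V$ for times larger than $1$. For $t\ge1$, the kernel $G_t$ has a fixed fraction of its mass in $B_t$. So Lemma \ref{comp} gives
$$
\theta_+\ge c(|x|+t)^{\al-2},\qquad \theta_-\le Ct^{-2/\al},
$$
and also
$$
\theta_-\le S(t)1_{B_{R+Vt}}\le Ct^3|x|^{-2-\al}\qquad\text{for }|x|\ge2(R+Vt).
$$
For large $t$, the ratio $\theta_-/\theta_+$ is at most $Ct^{\frac32(2-\al)-\frac2\al}$ on $\{|x|\le t^{3/2}\}$, and at most $Ct^{3-3\al}$ on the complement. Both exponents are negative. Hence there is a $t_0$ such that $g=\theta(t_0)$ satisfies $g\ge c\jx^{\al-2}$. In view of \eqref{ptw}, $g\sim\tth$ on $\rtwo$.

\emph{Step 3: the functional is finite.} Taking $\la=\tth(r)$ in \eqref{bath}, we get
$$
M_{g^*-g}(r)\le\int_{|x|>r}(g-\tth(r))_++\int_{|x|<r}(\tth(r)-g)_+ .
$$
A point $x$ contributes only if $\tth(r)$ lies between $\tth(x)$ and $g(x)$, and then it contributes at most $|v(t_0,x)|$. For large $r$, \eqref{vortex} shows that in this case
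$$
|x|\sim r,\qquad \big||x|-r\big|\le C|x|^{3-\al}|v(t_0,x)| .
$$
Integrating against $2r\,dr$ gives $\cI(g)\le C+C\int|x|^{4-\al}v(t_0)^2$. This is finite, since $4-\al=2m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Apply Proposition \ref{conv}, from time $t_0$ on, to the constant sequence $\theta^j=\theta$, with $\Psi=\tth$. With $g=\theta(t_0)$ it gives
$$
\|\theta(t)-\tth-S(t-t_0)(g^*-\tth)\|_1\to0 .
$$
We have $\|g^*-\tth\|_1\le\|g-\tth\|_1<\infty$. Since $\cI(g)<\infty$, the limit of $M_{g^*-g}(r)$ as $r\to\infty$ must be zero. So $g^*-\tth$ has integral $\al_0$, and $\|S(t-t_0)(g^*-\tth)-\al_0G_t\|_1\to0$. This proves \eqref{L1}. Convergence in $L^p$ for $p>1$ follows by interpolation with the uniform $C^1$ bound.
\end{proof}

\section{Spectral analysis of the linearized problem}\label{s:spec}
From now on $1<\al<\frac32$, and we use the notation of Section \ref{s:K}. Fix $f_0\in\cF$ and put $\Th=\La^{-\al}f_0$.

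\begin{proposition}\label{spec}
Let $\Re\la\ge0$ and $\ell'\le q<\infty$. If $z\in L^q$ and $z=\hat K_\Th(\la)z$, then $z=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{boot}, $z\in L^p$ for all $\frac2{3-\al}<p<\infty$. It solves
\begin{equation}\label{eig}
(\la+\La^\al)z=-g,\qquad g=\ku_\Th\cdot\nabla z+\ku_z\cdot\nabla\Th ,
\end{equation}
so it is smooth with bounded derivatives, by elliptic regularity. The equation commutes with rotations. We may therefore assume that $z=z_n(r)e^{in\varphi}$ in polar coordinates. If $n=0$, then $g=0$ and $z=0$. Let $n\ne0$, and put $b=-\Th'>0$. Then
\begin{equation}\label{g}
g=in\Big(\Omega z+\frac br\La^{-1}z\Big).
\end{equation}

\emph{Step 1: decay.} Let $H$ be a radial kernel with $|\nabla^jH|\le C|x|^{\nu-2-j}$ for $j\le2$, where $1\le\nu<2$. Let $h$ have mean zero on all centered circles. Then
\begin{equation}\label{convol}
|h|\le\jx^{-\kappa}\quad\Longrightarrow\quad|H*h|\le C\jx^{\nu-\kappa},
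\end{equation}
provided that $\nu-1<\kappa<3$, or that $3<\kappa<4$ and $\int xh=0$. To check this, subtract $H(x)$ from $H(x-y)$ where $|y|<|x|/2$, and subtract $H(y)$ where $|y|>2|x|$. In the second case, subtract also the linear Taylor term in the inner region. We apply \eqref{convol} to $\La^{-1}$, with $\nu=1$, and to the kernel $\int_0^\infty e^{-\la t}G_t\,dt$ of $(\la+\La^\al)^{-1}$, with $\nu=\al$.

Since $|z|$ is radial, Lipschitz and in $L^q$, we have $|z|\le C\jx^{-\kappa}$ for some $\kappa\in(0,3)$. Then \eqref{vortex}, \eqref{g} and \eqref{convol} give $|g|\le C\jx^{-\kappa-3+\al}$. So, as long as $\kappa<\al$, the exponent $\kappa$ can be increased by $3-2\al>0$. In this way we reach some $\kappa>\al$.

At this point $xg$ is integrable, and
$$
\int xg=-\int(\ku_\Th\,z+\ku_z\,\Th)=0,
$$
because the Riesz transforms are antisymmetric. The iteration therefore continues, by the second case of \eqref{convol}. It gives, for every $\eps>0$,
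\begin{equation}\label{decay}
|z|+|\La^\al z|\le C_\eps\jx^{\al-4+\eps}.
\end{equation}

\emph{Step 2: the weighted identity.} Let $W=r/b$, so that $W\sim\langle r\rangle^{4-\al}$. By \eqref{decay}, we may multiply \eqref{eig} by $W\bar z$ and integrate. The term
$$
\int gW\bar z=in\int\big(\Omega W|z|^2+\bar z\,\La^{-1}z\big)
$$
is purely imaginary. Hence
\begin{equation}\label{neg}
\lim_{t\to0}\frac1t\,\Re\int(z-S(t)z)W\bar z=\Re\int(\La^\al z)W\bar z=-\Re\la\int W|z|^2\le0 .
\end{equation}

\emph{Step 3: positivity of the dissipation.} Write $z_n=b\xi$. By \eqref{vortex}, \eqref{decay} and $z(0)=0$, the function $\xi$ is bounded and tends to zero at infinity. On the $n$-th angular mode, $S(t)$ acts with respect to $\rho\,d\rho$ by the kernel
$$
\Gamma_n(r,\rho)=2\int_0^\pi G_t(|r-\rho e^{i\varphi}|)\cos n\varphi\,d\varphi
=2\int_0^\pi\big(-\p_\varphi G_t(|r-\rho e^{i\varphi}|)\big)\frac{\sin n\varphi}n\,d\varphi .
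$$
The first factor in the last integral is positive, and $|\sin n\varphi|\le|n|\sin\varphi$. So $|\Gamma_n|\le\Gamma_1$.

We use two facts about the first mode. The identity $S(t)x_1=x_1$ gives
$$
\int_0^\infty\Gamma_1(r,\rho)\,r\cdot r\,dr=\rho .
$$
Next, $\Th-S(t)\Th=\int_0^tS(\tau)f_0\,d\tau$ is radially decreasing. Applying $S(t)$ to $\p_1\Th=-b\cos\varphi$, we get
$$
\int_0^\infty\Gamma_1(r,\rho)\,b(\rho)\,\rho\,d\rho=-\p_rS(t)\Th\le b(r).
$$
Thus both marginals of the measure $d\pi_t=\Gamma_1(r,\rho)\,b(\rho)\,r^2\rho\,dr\,d\rho$ are dominated by $b(r)r^2dr$. It follows that
\begin{align*}
\frac1{2\pi}\Re\int(z-S(t)z)W\bar z&\ge\int_0^\infty|\xi|^2b\,r^2dr-\iint|\xi(r)||\xi(\rho)|\,d\pi_t\\
&\ge\frac12\iint\big(|\xi(r)|-|\xi(\rho)|\big)^2d\pi_t .
\end{align*}
As $t\to0$, the quotient $\Gamma_1(r,\rho)/t$ has a strictly positive limit for $r\ne\rho$. By \eqref{neg} and Fatou's lemma, $|\xi|$ is constant. Since it vanishes at infinity, $z=0$.
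\end{proof}

\begin{lemma}\label{resol}
There is an $\eps_0>0$ with the following property. If $\|a-\Th\|_X\le\eps_0$ and $\ell'\le q<\infty$, then $K_a$ has a resolvent in $L^1(\mathbf R_+;B(L^q))$.
\end{lemma}

\begin{proof}
The operators $K_a(\tau)$ depend continuously on $\tau>0$ in the operator norm. They are compact on $L^q$, as one sees by approximating the coefficients $a$ and $\ku_a$ in $X$ by test functions. So $\hat K_a(\la)$ is compact. By the Fredholm alternative and the Paley--Wiener theorem, it suffices to show that $I-\hat K_a(\la)$ is injective for $\Re\la\ge0$.

For $a=\Th$ this is Proposition \ref{spec}. In particular, $K_\Th$ has a resolvent $\mathcal R$ on $L^\ell$, and $(I-\hat K_\Th(\la))^{-1}=I+\hat{\mathcal R}(\la)$ is bounded uniformly in $\la$. Since $\|\hat K_a-\hat K_\Th\|\le\|k\|_{L^1}\|a-\Th\|_X$, injectivity on $L^\ell$ persists for small $\eps_0$. By Lemma \ref{boot}, a null vector in $L^q$ belongs to $L^\ell$.
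\end{proof}

\section{The one point attractor and the sharp rates}\label{s:rates}

\subsection{Solutions near the vortex}
Let $\theta_1,\theta_2$ be two solutions with the same force. In \eqref{volt}, write $K_a=K_\Th+K_{a-\Th}$ and apply the resolvent of $K_\Th$ on $L^\ell$. After decreasing $\eps_0$, the contribution of $K_{a-\Th}$ can be absorbed, and we obtain two statements.
\begin{itemize}
\item[(a)] If both solutions stay within distance $\eps_0$ of $\Th$ in $X$ on $[t_0,t_1]$, then $\|\theta_1-\theta_2\|_\ell\le C\|\theta_1(t_0)-\theta_2(t_0)\|_\ell$ on that interval, with $C$ independent of the interval.
\item[(b)] If both are entire solutions and stay within that distance for all $t$, then $\theta_1=\theta_2$.
\end{itemize}
For (b) we use \eqref{volt} with $t_0=-\infty$, where the free term vanishes by \eqref{heat}.

\subsection{The attractor is a point}

\begin{proposition}\label{point}
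$\cA_{f_0}=\{\Th\}$.
\end{proposition}

\begin{proof}
Let $\theta$ be an entire solution with force $f_0$. By Lemma \ref{attr}, $0\le\theta\prec\Th$. We do not know that $\cI(\theta)$ is finite, so we work with $\cI_R$.

\emph{Step 1: $\sup_t\cI_R(\theta(t))=o(R^\al)$.} The difference $z=\theta-\Th$ satisfies \eqref{volt} with $t_0=-\infty$. Since $\al<\frac32$, we have $\frac2{3-\al}<\frac43$. By Lemma \ref{boot}, $z$ is bounded in $L^q$ for some $q<\frac43$. Its orbit is precompact in $L^\ell$, hence also in $L^{4/3}$.

Using $\theta\prec\Th$ and Duhamel's formula, we find
$$
\cI_R(\theta(t))\le-\int\eta_Rz(t)=-\int_0^\infty Q[S(\tau)\eta_R](\theta(t-\tau))\,d\tau .
$$
Now $S(R^\al s)\eta_R=R^2\phi_s(\cdot/R)$, where $\phi_s=S(s)\eta$. Since $\eta\in L^2$ is smooth, $\|\nabla^2\phi_s\|_\infty\le C\langle s\rangle^{-3/\al}$, which is integrable. Substitute $\tau=R^\al s$. Lemma \ref{Q} and dominated convergence give the claim.

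\emph{Step 2: the orbit comes arbitrarily close to $\Th$.} Use \eqref{monoR} with $t=s+\tau$, and average over $0\le\tau\le1$ and $0\le s\le N$. For $R\ge1$ we have $\cG_1\le\cG_R$, and so
$$
\frac1N\int_0^N\!\!\int_0^1\cG_1(s,s+\tau)\,d\tau\,ds\le C\big(N^{-1}+R^{-\al}\big)\sup_t\cI_R(\theta(t))+C\sup_t|Q[\eta_R](\theta(t))| .
$$
Let $N\to\infty$ and then $R\to\infty$. By Step 1 and Lemma \ref{Q}, the right side tends to zero. So there are times $s_n\ge0$ with $\int_0^1\cG_1(s_n,s_n+\tau)\,d\tau\to0$.

By Lemma \ref{rigid} with $p=\ell$, a subsequence of $\theta(s_n)$ converges in $L^\ell$ to a radial function. The solution with this datum solves \eqref{lin}, so it tends to $\Th$. By continuous dependence, $\inf_{t\ge0}\|\theta(t)-\Th\|_\ell=0$.

\emph{Step 3: conclusion.} The set $\cA_{f_0}$ is bounded in $L^\infty$, so $X$ and $L^\ell$ induce the same topology on it. Let $\eps>0$. By (a) and a continuity argument, there is a $\de>0$ such that an orbit in $\cA_{f_0}$ which enters the open $\de$-ball of $L^\ell$ about $\Th$ stays in the $\eps$-ball afterwards.

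By Step 2 and compactness, there is an $N$ such that every orbit in $\cA_{f_0}$ enters the $\de$-ball within time $N$. Every point of $\cA_{f_0}$ is the value at time $N$ of such an orbit. So $\cA_{f_0}$ lies in the $\eps$-ball, for every $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(1)]
By Proposition \ref{point} and Lemma \ref{attr}(3), there is an open ball about $f_0$ in $L^1\cap L^\infty$ such that, for $f$ in this ball, $\cA_f$ lies within distance $\eps_0$ of $\Th$ in $X$. Let $\mathcal U$ be the union of these balls over $f_0\in\cF$.

For $f\in\mathcal U$, statement (b) shows that there is only one entire solution. It is the steady state $\tth$ of Theorem \ref{T1}. By Lemma \ref{attr}(2), every solution with datum in $\cY$ converges to $\tth$ in some $L^q$. The $C^1$ bound makes the convergence uniform.
\end{proof}

\subsection{The relaxation rates}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
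Put $v=\theta-\tth$ and $a=\frac12(\theta+\tth)$. By Lemma \ref{attr}(2), $a(t)\to\tth$ in $X$. By \eqref{volt} and Gronwall's inequality, $v$ is bounded in $L^q$ on finite time intervals, for $\ell'\le q<\infty$. We first show that
\begin{equation}\label{upper}
\|v(t)\|_q\le C(1+t)^{-\be_q},\qquad\ell'\le q<\infty .
\end{equation}

Let $T$ be large. For $t\ge T$ put $y(t)=t^{\be_q}v(t)$ and $t_*=\max(T,t/2)$. Then \eqref{volt} reads
$$
y(t)=h(t)+\int_{t_*}^t\Big(\frac ts\Big)^{\be_q}K_{a(s)}(t-s)y(s)\,ds,
$$
where
$$
h(t)=t^{\be_q}\Big(S(t)v_0+\int_0^{t_*}K_{a(s)}(t-s)v(s)\,ds\Big).
$$
Compare the integral operator acting on $y$ with $y\mapsto\int_T^tK_{\tth}(t-s)y(s)\,ds$. On bounded $L^q$-valued functions, the difference has norm at most
$$
C\sup_{t\ge T}\Big(\|a(t)-\tth\|_X+\frac1t\int_0^{t/2}\tau k(\tau)\,d\tau+\int_{t/2}^\infty k(\tau)\,d\tau\Big),
$$
which tends to zero as $T\to\infty$. By Lemma \ref{resol}, $K_{\tth}$ has a resolvent on $L^q$. So for large $T$ and every $T'>T$,
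\begin{equation}\label{yh}
\sup_{[T,T']}\|y\|_q\le C\sup_{[T,T']}\|h\|_q,
\end{equation}
with $C$ independent of $T$ and $T'$.

By \eqref{K}, $\|K_a(\tau)\|_{L^{\ell'}\to L^q}\le C\tau^{-\frac1\al-\be_q}$. Also $\be_{\ell'}=\frac2{\al\ell}<1$ and $\frac1\al+\be_{\ell'}=\mu$. The free term and the times $s\le T$ contribute a bounded amount $C_T$ to $h$. Estimating the times $T\le s\le t/2$, we get
$$
\|h(t)\|_q\le C_T+CT^{1-\mu}\sup_{T\le s\le t}s^{\be_{\ell'}}\|v(s)\|_{\ell'} .
$$
For $q=\ell'$, the last term can be absorbed in \eqref{yh} when $T$ is large, because $\mu>1$. This proves \eqref{upper} for $q=\ell'$. The last term is then bounded, and \eqref{upper} follows for all larger $q$.

Finally, \eqref{volt}, \eqref{K} and \eqref{upper} give, for $t\ge1$,
$$
\|v(t)-S(t)v_0\|_1\le C\int_0^t(t-s)^{-\frac1\al}(1+s)^{-\be_{\ell'}}ds\le Ct^{1-\mu}.
$$
Given $p<\infty$, interpolate this with the bound $\|v(t)-S(t)v_0\|_q\le Ct^{-\be_q}$ for some $q>\max(p,\ell')$. We obtain $\|v(t)-S(t)v_0\|_p=o(t^{-\be_p})$. Since $v_0\in L^1$, we also have $\|S(t)v_0-\al_0G_t\|_p=o(t^{-\be_p})$. This proves \eqref{sharp}.
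\end{proof}

\end{document}
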